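\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

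\title{Extremal K\"ahler metrics of Poincar\'e type on blow-ups:\\ a Yau--Tian--Donaldson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We blow up a point of a compact extremal K\"ahler manifold, with no assumption on its holomorphic vector fields. In classes that make the exceptional divisor small, we prove that the complement of the divisor carries a complete extremal metric with a cusp if and only if the pair is relatively K-polystable. The cusp can be taken of Poincar\'e type exactly when the extremal vector field vanishes along the divisor; otherwise it is twisted by a vector field. For several points we give an explicit moment map criterion, valid for all configurations except the semistable ones whose points collide in the polystable limit.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$ which is extremal, so that the gradient of its scalar curvature $S=S(\omega)$ is holomorphic. Constant scalar curvature K\"ahler (cscK) metrics are a special case. Choose a configuration $p=(p_1,\dots,p_k)$ of distinct points and weights $a_i>0$. Let $\pi:Y\to X$ be the blow-up at these points, with exceptional divisor $E=\bigcup E_i$, and put
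$$\alpha_\ep=\pi^*[\omega]-\sum_i b_i[E_i],\qquad b_i=a_i\ep^2,\qquad [E_i]=2\pi c_1(\mathcal O(E_i)).$$
We ask when $Y\setminus E$ has a complete extremal metric in $\alpha_\ep$. Near $E$, a metric of \emph{Poincar\'e type} is comparable to the product of a hyperbolic cusp with a metric on $E$. We also allow \emph{twisted} cusps, whose cross-section $E_i$ is carried along by a holomorphic vector field as one moves down the cusp. We call both kinds \emph{cusp metrics}; see Definition~\ref{def:cusp}.

Let $\Aut(X,p)$ be the identity component of the group of automorphisms fixing each $p_i$. Fix a maximal compact torus $T$ in it, and let $\cX_\ep$ be the extremal vector field of the triple $(Y,E,\alpha_\ep)$ in the sense of \cite{Sze06,Auv18}. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $k=1$ and $a_1=1$. There is $\ep_0>0$, depending only on $(X,\omega)$, such that for every $p\in X$ and every $\ep\in(0,\ep_0)$:
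\begin{enumerate}[(a)]
\item $Y\setminus E$ admits a $T$-invariant extremal cusp metric in $\alpha_\ep$ if and only if $(Y,E,\alpha_\ep)$ is relatively K-polystable;
\item $Y\setminus E$ admits an extremal (resp.\ cscK) metric of Poincar\'e type in $\alpha_\ep$ if and only if $(Y,E,\alpha_\ep)$ is relatively K-polystable and $\cX_\ep|_E=0$ (resp.\ $\cX_\ep=0$).
\end{enumerate}
\end{thm}

Stability is defined in Definition~\ref{def:K}. It can be decided by an explicit formula, which also covers several points. Moving $p$ by an automorphism, we may assume that $T$ lies in the group $K$ of Hamiltonian isometries of $\omega$ \cite{Cal}. Let $H$ be the identity component of the centralizer of $T$ in $K$, and let $G=H^{\C}$. Denote by $\ft\subset\fh$ the spaces of Killing potentials of $T$ and $H$, constants included, with the $L^2$ inner product. Let $Z_i$ be the component of the fixed locus $X^T$ through $p_i$, and $Z=\prod Z_i$. For $q\in Z$ and $h\in\fh$ define
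\begin{multline}\label{eq:mu}
\mu_\ep(q)(h)=\int_X(\ell-S)h\,\omega^n+(2\pi)^n\sum_i\Big[n^2b_i^{n-1}h+b_i^n\big((n-1)\Delta h-\ell h\big)\\
-\frac{b_i^{n+1}}{n+1}(\ell\Delta h+h\Delta\ell)-\frac{b_i^{n+2}}{(n+1)(n+2)}\big(\Delta\ell\,\Delta h+\langle\ddb\ell,\ddb h\rangle\big)\Big](q_i).
\end{multline}
Here $\ell=\ell_\ep\in\ft$ is determined by requiring that $\mu_\ep(q)$ vanish on $\ft$. It is the potential of $\cX_\ep$.

If $S\in\ft$, that is, if the extremal field of $X$ vanishes at the points, the leading term of $\mu_\ep$ is a multiple of
$$\mu_0(q)(h)=\sum_i a_i^{n-1}h(q_i),\qquad h\in\ft^\perp .$$
We regard $\mu_\ep(q)$ and $\mu_0(q)$ as elements of $\ft^\perp$. We call $p$ \emph{polystable} (resp.\ \emph{semistable}) if $S\in\ft$ and $\mu_0$ has a zero on $Gp$ (resp.\ on $\overline{Gp}$). We call $p$ \emph{separated} unless it is semistable and some zero of $\mu_0$ in $\overline{Gp}$ has two coinciding points. A single point is always separated.

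\begin{thm}\label{thm:several}
Let $p$ be separated. For all sufficiently small $\ep$ the following are equivalent:
\begin{enumerate}[(i)]
\item $Y\setminus E$ admits a $T$-invariant extremal cusp metric in $\alpha_\ep$;
\item $\mu_\ep$ has a zero on the orbit $Gp$.
\end{enumerate}
An extremal (resp.\ cscK) metric of Poincar\'e type exists in $\alpha_\ep$ if and only if (ii) holds and $\cX_\ep|_E=0$ (resp.\ $\cX_\ep=0$).
\end{thm}

\begin{cor}\label{cor:poly}
If $p$ is polystable, then (i) holds for all small $\ep$. If $p$ is not semistable, then (i) fails for all small $\ep$.
\end{cor}

\paragraph{Earlier gluing constructions}
The closest result is due to Feng \cite{Feng}. By gluing in the scalar-flat cusp metric of Hwang--Singer \cite{HS}, Feng constructed cscK metrics of Poincar\'e type in $\alpha_\ep$ when $X$ is cscK and has no holomorphic vector fields with zeros. This is the case $G=\{1\}$ of Corollary~\ref{cor:poly}. In the presence of vector fields, \cite{Feng} gives sufficient conditions: a balancing condition, a genericity condition, and $\cX_\ep|_E=0$. Here the genericity condition disappears, and the balancing condition is replaced by one that is also necessary. The condition on $\cX_\ep$ now governs only the shape of the cusp.

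For smooth metrics on $Y$ the corresponding theory is due to Arezzo, Pacard and Singer \cite{AP,APS}, Stoppa \cite{Sto} and Sz\'ekelyhidi \cite{Sze12,Sze15}. Dervan--Sektnan \cite{DS} proved the smooth analogue of Theorem~\ref{thm:main}. Sektnan \cite{Sek} treated blow-ups at points away from an existing cusp.

\paragraph{The Yau--Tian--Donaldson conjecture for Poincar\'e type metrics}
The conjecture of Sz\'ekelyhidi \cite{Sze06}, as refined by Apostolov--Auvray--Sektnan \cite{AAS}, characterizes existence by relative K-polystability of the pair together with conditions along the divisor. In our case $E\cong\C\PP^{n-1}$ is cscK with very large scalar curvature, so those conditions reduce to $\cX_\ep|_E=0$. Thus Theorem~\ref{thm:main}(b) proves the conjecture for these pairs. It was verified for Hirzebruch surfaces in \cite{AAS}. The necessity of stability does not follow from Aoi's semistability theorem \cite{Aoi}, which requires a divisor without holomorphic vector fields.

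\paragraph{Cusps that are not of Poincar\'e type}
Donaldson \cite{Don} conjectured that stable toric pairs carry complete extremal metrics. Explicit examples on surfaces in \cite{AAS} show that these need not be of Poincar\'e type. Theorem~\ref{thm:main}(a) extends this picture to our pairs, in all dimensions and without toric symmetry.

\paragraph{Strategy of the proof and outline}
\begin{itemize}
\item Section~\ref{sec:cusp} introduces twisted cusps. The twist is chosen to cancel a weighted Futaki invariant of $E_i$, in the sense of Lahdili \cite{Lah}.
\item Section~\ref{sec:setup} constructs approximate solutions for all nearby configurations at once, as in \cite{DS}. We show that their Mabuchi energy is the Kempf--Ness function of $\mu_\ep$ up to a bounded term. This is in the spirit of Tian \cite{Tian}.
\item Sections~\ref{sec:spaces} and~\ref{sec:linear} contain the linear theory. Splitting into Fourier modes along the cusp, and adding an auxiliary term that is later shown to vanish, are ideas from \cite{Sek,Feng}.
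\item In Section~\ref{sec:exist} we solve the equation modulo $\fh$ and minimize the Mabuchi energy over the resulting finite-dimensional family. No higher-order approximate solutions are needed.
\item Section~\ref{sec:nec} proves necessity, adapting convexity arguments of Berman--Berndtsson \cite{BB}. Section~\ref{sec:app} completes the proofs and gives examples.
\end{itemize}

\paragraph{Notation}
We write $\Delta=\tr_\omega\ddb$, $S=\tr_\omega\Ric$ and $\xi_h=\re\nabla^{1,0}h$. With $\cD=\bar\partial\nabla^{1,0}$ and $L=\re\cD^*\cD$, the linearization of the scalar curvature is $-L+\xi_S$. For $h\in\fh$, the flow of $\xi_h$ is denoted by $g_s\in G$, and $h^u=h+\xi_hu$. For $g\in G$ we write $g^*\omega=\omega+\ddb\rho_g$, with $\rho_{g_s}=\int_0^sh\circ g_r\,dr$. All functions are real and $T$-invariant unless stated otherwise. We put $A_n=(2\pi)^nn^2$.

\section{The Hwang--Singer metric and twisted cusps}\label{sec:cusp}

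On $\C^n\setminus0$ let $s=\log|y|^2$. If $x=F'(s)$ and $F''(s)=\varphi(x)$, the metric $\ddb F$ has scalar curvature $n(n-1)/x-x^{1-n}(x^{n-1}\varphi)''$. The \emph{Hwang--Singer metric} $\eta=\ddb F$ is the scalar-flat solution
$$\varphi(x)=x^{1-n}(x^n-nx+n-1),\qquad x>1 .$$
Fix a smooth radial function $t\ge0$ with $t=\log(-s)$ near $0$ and $t=0$ for $|y|\ge1/4$. Put $c_n=2/(n(n-1))$. Integrating $ds=dx/\varphi$ and $dF=x\,ds$, with suitable constants, gives
\begin{equation}\label{eq:F}
\begin{aligned}
&F=s-c_nt+\mathrm{const}+O(te^{-t})&&(y\to0),\\
&F-|y|^2=O(\log|y|),\quad \nabla^j(F-|y|^2)=O(|y|^{4-2n-j})&&(y\to\infty,\ j\ge1).
\end{aligned}
\end{equation}
The first expansion may be differentiated in $t$.

\subsection{Twisted cusps}

For a Hermitian matrix $V$ put
$$\Theta_V(y)=e^{t(y)V/2}y .$$
Inverting $\Theta_V$ amounts to solving $\tau=t(e^{-\tau V/2}z)$. The derivative $dt/ds$ is bounded and tends to zero as $y\to0$. So $\Theta_V$ is a diffeomorphism between punctured neighbourhoods of $0$, and a diffeomorphism of $\C^n\setminus0$ if $V$ is small. We transport $t$ to the coordinate $z=\Theta_V(y)$. It differs from $\log(-\log|z|^2)$ by a bounded amount near $0$.

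Let $V=\mathrm{diag}(V_1,\dots,V_n)$. Where $|y_1|$ is comparable to $|y|$, write $y=e^w(1,\zeta)$. At depth $t\approx N$ put $w=e^Nw'$, so that
$$\hat t:=t-N=\log\big(-2\re w'-e^{-N}\log(1+|\zeta|^2)\big).$$
The functions
\begin{equation}\label{eq:chart}
\tilde w=w'+\tfrac12e^{-N}V_1\hat t,\qquad \tilde\zeta_j=e^{(V_j-V_1)\hat t/2}\zeta_j
\end{equation}
are affine functions of $\log z_1$ and $z_j/z_1$ respectively, hence holomorphic in $z$. Letting $(w',\zeta)$ range over a fixed bounded domain, and permuting the indices, we obtain local covers of the slab $\{|t-N|\le1\}$. We call them \emph{$V$-charts}. For $V=0$ they are the usual quasi-coordinates, and a scalar $V$ gives equivalent charts.

\begin{definition}\label{def:cusp}
A \emph{cusp metric} in $\alpha_\ep$ is a K\"ahler metric $\omega+\ddb u$ on $Y\setminus E$ with the following property. Near each $p_i$ there are holomorphic coordinates $z$ and a Hermitian matrix $V$ such that $u=b_i\log|z|^2+O(t)$, and in the $V$-charts the metric is uniformly positive with bounded derivatives of all orders. It is of \emph{Poincar\'e type} if one can take $V=0$ and $d(u-b_i\log|z|^2)$ is bounded with all derivatives.
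\end{definition}

The last condition gives the class of metrics studied in \cite{Auv17}. We use two elementary properties of the charts.
\begin{enumerate}[(C1)]
\item Boundedly many charts cover a slab, each with multiplicity comparable to $e^N$. Hence cusp metrics are complete and slabs have volume $O(e^{-N})$. We may integrate by parts whenever the integrands and their derivatives grow polynomially in $t$.
\item A holomorphic vector field vanishing at $0$, whose linear part commutes with $V$, is bounded with all derivatives in the charts. Indeed, its linear part is unchanged by the rescaling $z\mapsto e^{-NV/2}z$, and the remainder is $O(|z|e^{Ct})$. The Euler field $\sum z_j\partial_j$ equals $e^{-N}\partial_{\tilde w}$.
\end{enumerate}

For small $V$ put $F_V=F\circ\Theta_V^{-1}$. By \eqref{eq:F}, with all derivatives in the charts,
\begin{equation}\label{eq:FV}
F_V=\log|z_1|^2+\log(1+|\zeta|^2)-(c_n+V_1)t+\mathrm{const}+O(te^{-t}).
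\end{equation}
By \eqref{eq:chart}, the form $\Theta_V^*\ddb F_V$ and the pulled-back complex structure differ from $\eta$ and the standard structure by $O(|V|)$ in every $C^m$ norm. So $\ddb F_V$ is a K\"ahler metric with a twisted cusp.

\subsection{The choice of the twist}

Suppose that $T$ acts unitarily on $\C^n$. Let $T'$ be the torus of unitary maps that are scalar on each weight space of $T$. Call a Hermitian matrix \emph{central} if it is scalar on each weight space. On $\PP=\C\PP^{n-1}$ put $m_B=\langle By,y\rangle/|y|^2$, and let $\fz$ be the space of functions $m_B$ with $B$ Hermitian and commuting with $T$. Then $\fz$ is the $T$-invariant part of the kernel of $L_{\omega_{FS}}$, and its elements are $T'$-invariant.

For $V$ central and a $T'$-invariant metric $\omega_u=\omega_{FS}+\ddb u$, put
$$v=c_n+m_V^u,\qquad S_V(u)=S(\omega_u)-\frac{2\Delta_uv+2}{v}.$$
We will see in Lemma~\ref{lem:limit} that $S_V(u)$ is the limit of the scalar curvature along a twisted cusp.

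\begin{lem}\label{lem:twist}
For each small central $W$ there is a central $V=O(|W|)$, which is scalar if $W$ is scalar, such that
$$\int_\PP f^u\,\big(S_V(u)-m_W^u\big)\,v\,\omega_u^{n-1}=0$$
for all $f\in\fz$ and all $T'$-invariant metrics $\omega_u$.
\end{lem}

\begin{proof}
The expression $vS(\omega_u)-2\Delta_uv$ is the weighted scalar curvature for the affine weight $v$. The integral is therefore a weighted Futaki invariant, and is independent of $u$ \cite{Lah}. Take $u=0$. We have $S(\omega_{FS})=n(n-1)=2/c_n$ and $\Delta m_V=\tr V-nm_V$. So it suffices to make
$$n(n+1)m_V-2\tr V-m_W(c_n+m_V)$$
orthogonal to every $m_B$. This is a linear equation for $V$. The map $V\mapsto n(n+1)V-2(\tr V)\mathrm{Id}$ is invertible, so for small $W$ there is a unique solution, and it is $O(|W|)$. By uniqueness, $V$ commutes with every unitary matrix that commutes with $W$. Hence $V$ is scalar on each eigenspace of $W$.
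\end{proof}

\section{Set-up of the construction}\label{sec:setup}

\subsection{The moment map}

Along $Z_i$ the bundle $TX$ splits into parallel weight subbundles $N$. An element of $\ft$ is constant on $Z_i$, and its complex Hessian is a constant scalar on each $N$. So for $\ell,h\in\ft$ the expression \eqref{eq:mu} does not depend on $q$, and it equals $\int(\ell-S)h\,\omega^n+O(\ep^{2n-2})$. This determines $\ell=\ell_\ep$. If $S\notin\ft$, then $\mu_\ep$ has no zero for small $\ep$. If $S\in\ft$, then
\begin{equation}\label{eq:lead}
\ell=S+O(\ep^{2n-2}),\qquad \mu_\ep=A_n\ep^{2n-2}\big(\mu_0+O(\ep^2)\big).
\end{equation}

The function $\mu_\ep(q)(h)$ is a constant-coefficient combination of a character of $\fh$, the values $h(q_i)$, and the traces of $\ddb h$ on the bundles $N$ at $q_i$. Up to sign, these traces are moment maps for the curvature forms of the bundles $\det N$. Hence $\mu_\ep$ is a moment map for a K\"ahler form $A_n\ep^{2n-2}(\sum a_i^{n-1}\mathrm{pr}_i^*\omega+O(\ep^2))$ on $Z$. Its Kempf--Ness function $\Psi_\ep:G\to\mathbb R$ is defined by
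$$\tfrac d{ds}\Psi_\ep(g_sg)=\mu_\ep(g_sgp)(h).$$
It is invariant under $H$ on the left and under $T^\C$, and it is convex in $s$. We define $\Psi_0$ from $\mu_0$ in the same way. Convexity has the following consequences, for $\ep\ge0$.
\begin{enumerate}[(K1)]
\item $\mu_\ep$ has a zero on $Gp$ if and only if $\Psi_\ep$ is proper and bounded below on $G/T^\C$. Indeed, by maximality of $T$ the stabilizer of $gp$ in $\fh$ is $\ft$, so a critical point is a nondegenerate minimum modulo $H$ and $T^\C$.
\item Along the downward gradient flow of $\Psi_\ep$, both $\Psi_\ep$ and $|\mu_\ep|$ are nonincreasing. If $\mu_\ep$ has no zero on $Gp$, the flow is unbounded in $G/T^\C$.
\end{enumerate}

If $k=1$ put $\cC=Z$. If $k\ge2$ and $p$ is semistable and separated, choose $\delta>0$ so small that the compact set
$$\cC=\{q\in\overline{Gp}:|\mu_0(q)|\le\delta\}$$
consists of configurations of distinct points. All estimates below are uniform for $q$ in a neighbourhood of $\cC$ in $Z$.

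\subsection{The approximate solutions}

Extremal metrics are real analytic. So each point $x\in X$ has canonical (Bochner) holomorphic coordinates $z\in T_xX$, and a canonical local potential $D_x=|z|^2+O(|z|^4)$. These depend smoothly on $x$, and the isotropy group in $K$ acts linearly on $z$.

On $T_{q_i}X$ let $V_i=O(\ep^2)$ be given by Lemma~\ref{lem:twist} for
\begin{equation}\label{eq:W}
W_i=b_i\ell(q_i)\,\mathrm{Id}+b_i^2\big(\ell_{j\bar k}(q_i)\big).
\end{equation}
Its value on each weight space is independent of $q_i\in Z_i$. It is scalar if $\cX_\ep|_{E_i}=0$. Fix a cut-off $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
\begin{equation}\label{eq:glue}
u_q=\sum_i\chi\big(|z|/\sqrt\ep\big)\Big(b_iF_{V_i}\big(z/\sqrt{b_i}\big)-D_{q_i}\Big),\qquad \omega_q=\omega+\ddb u_q .
\end{equation}
On the gluing annuli, \eqref{eq:F} shows that the local potential is $|z|^2+O(\ep^2|\log\ep|)$, with scale-invariant bounds on derivatives. So $\omega_q$ is a cusp metric, and its scalar curvature is $O(|\log\ep|)$ on the annuli.

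We need three variants, obtained by replacing $F_{V_i}$ in \eqref{eq:glue} by other potentials that equal $F$ for $|y|\ge1/2$. Here $C$ is a large constant.
\begin{itemize}
\item The potential $F$ gives the untwisted metric $\omega_q^0$.
\item A regularized maximum $\tilde F$ of $F$ and $\frac12|y|^2-C$ gives a smooth metric $\omega+\ddb\tilde u_q$ on $X$.
\item A regularized maximum of $F$ and $\log|y|^2+\frac12|y|^2-C$ gives a smooth metric $\theta_q=\omega+\ddb u^\circ_q$ on the blow-up of $X$ at $q$.
\end{itemize}

\subsection{The Mabuchi energy of the approximate solutions}

At a metric $\omega'=\omega+\ddb u$ consider the one-form
$$dM(\dot u)=-\int\dot u\,\big(S(\omega')-\ell^u\big)\,\omega'^n .$$
It is closed and $G$-invariant on smooth metrics on $X$. By (C1) the same holds on cusp metrics, for variations that are bounded with their derivatives. We write $M_{\omega'}(\phi)$ for its integral from $\omega'$ to $\omega'+\ddb\phi$. For smooth metrics on the blow-up we use instead the K-energy of the pair,
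\begin{equation}\label{eq:dlog}
d\cM(\dot u)=dM(\dot u)+2\pi n\int_E\dot u\,\omega'^{n-1}.
\end{equation}

\begin{lem}\label{lem:var}
Let $h\in\fh$ and $q_s=g_sq$. The derivative at $s=0$ of $M$ along $g_s^*\omega_{q_s}$, and that of $\cM$ along $g_s^*\theta_{q_s}$, are both equal to
$$\mu_\ep(q)(h)+\tfrac d{ds}M_\omega(\tilde u_{q_s}).$$
This holds for any $\ell\in\ft$ in \eqref{eq:mu} and for any small central twists.
\end{lem}

\begin{proof}
Let $\psi_s=\rho_{g_s}+u_{q_s}\circ g_s-u_q$, and define $\tilde\psi_s$ from $\tilde u$ in the same way. By the cocycle property and $G$-invariance, the derivative of $M$ along $\tilde\psi_s$ is
$$\int_X(\ell-S)h\,\omega^n+\tfrac d{ds}M_\omega(\tilde u_{q_s}).$$
The integrands for $\psi_s$ and $\tilde\psi_s$ agree outside the balls $B_i=\{|z|\le\sqrt{b_i}\}$. We compare them in one such ball, and write $\hat F$ for either of the two rescaled model potentials.

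Identify the spaces $T_{(q_s)_i}X$ unitarily and $T$-equivariantly. In Bochner coordinates $g_s$ becomes a holomorphic map $\Lambda_s$ that fixes $0$ and commutes with $T$. The potential of the pulled-back metric is
$$\hat F\circ\Lambda_s+P_s,\qquad P_s=D_{q_i}+\rho_{g_s}-D_{(q_s)_i}\circ g_s .$$
Here $P_s$ is pluriharmonic and $\dot P(0)=h(q_i)$. The linear part $A$ of $\dot\Lambda$ commutes with $V_i$, and $A+A^*$ is the complex Hessian of $h$ at $q_i$. By (C2), $\dot\psi$ is bounded with all derivatives.

Choose a unitary basis adapted to the weight spaces, and let $x_j=z_j\partial_j\hat F$. The model metrics are invariant under the diagonal torus. Averaging over this torus replaces $\dot\psi$ by
$$\bar h(x)=h(q_i)+\sum_j h_{j\bar j}(q_i)\,x_j .$$
Likewise $\ell^u=\bar\ell(x)$ in $B_i$.

In the coordinates $x$ the volume form is $(2\pi)^nn!\,dx$. Abreu's formula \cite{Abr} reads $S=-\sum\partial_j\partial_kH_{jk}$, where $H_{jk}=\partial x_j/\partial\log|z_k|^2$. Put $x_0=\sum x_j$. For the cusp model, \eqref{eq:FV} and (C2) give $x_0=b_i+O(e^{-t})$ with all derivatives. So its moment image is that of the smooth model with the simplex
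$$\Sigma=\{x_j\ge0,\ x_0\le b_i\}$$
removed. Now integrate $S\bar h$ by parts. The terms on $\partial B_i$ agree for the two models. A coordinate facet contributes $\int\bar h\,d\sigma$, where $d\sigma$ is Lebesgue measure. The level set $x_0=b_i+\tau$ in the cusp contributes the integral of $\bar h\Delta x_0-\langle\partial\bar h,\partial x_0\rangle$, which tends to zero with $\tau$.

Let $\partial'\Sigma$ be the union of the coordinate facets of $\Sigma$. We conclude that the cusp derivative exceeds the smooth one by
\begin{equation}\label{eq:simplex}
(2\pi)^nn!\Big(\int_{\partial'\Sigma}\bar h\,d\sigma-\int_\Sigma\bar\ell\,\bar h\,dx\Big).
\end{equation}
Evaluating these integrals gives the $i$-th term of \eqref{eq:mu}. For $\theta_q$ the computation is the same, except that the facet $x_0=b_i$ now contributes. Its contribution cancels the last term of \eqref{eq:dlog}.
\end{proof}

For $h\in\ft$ and zero twist, the lemma says that $S(\omega_p^0)$ minus the potential of $\ell_\ep$ is orthogonal to the potentials of $T$. So $\ell_\ep$ is indeed the potential of the extremal vector field of \cite{Auv18}. Also, since $\eta$ is scalar-flat, \eqref{eq:simplex} with $\bar h=1$ and $\bar\ell=0$ gives
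\begin{equation}\label{eq:mass}
\int_{|y|\le1}S(\ddb\tilde F)\,(\ddb\tilde F)^n=A_n .
\end{equation}

\section{Weighted H\"older spaces}\label{sec:spaces}

Fix $\alpha\in(0,1)$ and $\kappa\in(0,\frac12)$ with $\kappa^2+\kappa<2c_n$. On $\{0<|y|\le2\}$ define $C^{m,\alpha}$ by taking the supremum of the H\"older norms over the $0$-charts and a compact part. Let $\cB^m$ be the Banach space of $T$-invariant functions
$$u=u_\infty([y])+u',\qquad u_\infty\in C^{m,\alpha}(\PP)\ \text{is $T'$-invariant},\qquad e^{\kappa t}u'\in C^{m,\alpha}.$$
We call $u_\infty$ the \emph{limit} of $u$.

\begin{lem}\label{lem:limit}
For small central $V$ and small $u\in\cB^4$, the scalar curvature of $\ddb((F+u)\circ\Theta_V^{-1})$, pulled back by $\Theta_V$, lies in $\cB^0$ and depends smoothly on $(V,u)$. Its limit is $S_V(u_\infty)$. For central $W$, the function $\sum W_jx_j$ lies in $\cB^0$ and has limit $m_W^{u_\infty}$. Here $x$ is defined as before from the perturbed potential, taking real parts.
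\end{lem}

\begin{proof}
By \eqref{eq:FV}, in a chart at depth $N$ the potential equals
$$\log(1+|\zeta|^2)+u_\infty(\zeta)-(c_n+V_1)\hat t+O(e^{-\kappa N})$$
modulo pluriharmonic functions. The coordinate change \eqref{eq:chart} is smooth in $V$ and $e^{-N}$. This gives the first assertion, and shows that the limits are computed by setting $e^{-N}=0$. The claim about $W$ follows at once.

In the limit, $\hat t=\log(-2\re\tilde w)$, and $\omega_{\mathbb H}=-\ddb\hat t$ is a hyperbolic metric. Write $u$ for $u_\infty$ and $\xi=\xi_{m_V}$. For a $T'$-invariant function $f(\zeta)$, the form $\ddb f$ is the sum of $(\xi f)\,\omega_{\mathbb H}$ and the complex Hessian of $f$ on $\PP$, the latter written in the coframe $d\tilde\zeta_j-(V_j-V_1)\tilde\zeta_j\partial\hat t$. So the limit metric is the orthogonal sum $v\,\omega_{\mathbb H}+\omega_u$. Its Laplacian sends $f$ to $\Delta_uf+v^{-1}\xi f$, and sends $\hat t$ to $-1/v$.

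Put $V'=\sum_j(V_j-V_1)$. The volume density in the coordinates $(\tilde w,\tilde\zeta)$ is a constant multiple of $v\det(\omega_u)\,e^{-(2+V')\hat t}$. Hence the scalar curvature is
$$S(\omega_u)-\Delta_u\log v-\frac{\xi v}{v^2}-\frac{\xi\log\det(\omega_u)+2+V'}{v}.$$
Since $\xi v=|\partial v|^2$ and $\Delta_uv=\xi\log\det(\omega_u)+V'$, this equals $S_V(u)$.
\end{proof}

On $X\setminus q$ we use the coordinate $y=\Theta_{V_i}^{-1}(z/\sqrt{b_i})$ near $q_i$. This identifies functions on the twisted manifold with functions on the untwisted one, and all norms refer to the latter. Let $\varrho=\max(\ep,\mathrm{dist}(\cdot,q))$. For $x$ outside the balls $B_i$, let $\|\cdot\|_{m,x}$ be the $C^{m,\alpha}$ norm on a ball about $x$ whose radius is a small fixed multiple of $\varrho(x)$, rescaled to unit size. Define
\begin{align*}
\|\phi\|_4&=\sup|\phi|+\sup_x\varrho(x)^{-1/2}\inf_c\|\phi-c\|_{4,x}+\ep^{-1/2}\sum_i\inf_c\|\phi-c\|_{\cB^4(q_i)},\\
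\|g\|_0&=\sup_x\varrho(x)^{7/2}\|g\|_{0,x}+\ep^{7/2}\sum_i\|g\|_{\cB^0(q_i)},
\end{align*}
where $c$ ranges over constants.

\section{Linear theory}\label{sec:linear}

We first study $L_\eta=\Delta^2+\langle\Ric,\ddb\,\cdot\,\rangle$. It commutes with the circle action $y\mapsto e^{i\tau}y$. Circle-invariant functions near $0$ are functions on a half-cylinder $[t_0,\infty)\times\PP$. On them, by \eqref{eq:F}, $L_\eta$ differs by an operator with coefficients $O(te^{-t})$ from
$$L_\infty=(Q+\Delta_\PP)^2-n(n-1)Q+n\Delta_\PP,\qquad Q=c_n^{-1}(\partial_t^2-\partial_t).$$
On the eigenspace $\Delta_\PP=-j(j+n-1)$, $j\ge0$, this factors as
\begin{equation}\label{eq:factor}
L_\infty=\big(Q-j(j-1)\big)\big(Q-(j+n)(j+n-1)\big).
\end{equation}
So all indicial roots are real, and the only one in $[-\kappa,\frac12]$ is $0$. It is simple and occurs for $j=0,1$, so its $T$-invariant eigenspace is $\fz$. Moreover $f\mapsto L_\infty(tf)$ is an automorphism of $\fz$.

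\begin{lem}\label{lem:asym}
Suppose that $U=O(e^{t/2})$ and $L_\eta U=g\in\cB^0$ on $\{0<|y|\le2\}$. Then $U=\phi+tf$ with $f\in\fz$, and on $\{|y|\le1\}$
$$\|\phi\|_{\cB^4}+|f|\le C\big(\|g\|_{\cB^0}+\sup e^{-t/2}|U|\big).$$
\end{lem}

\begin{proof}
Schauder estimates in the charts bound $e^{-t/2}U$ in $C^{4,\alpha}$. The circles have length $O(e^{-t})$, so the part of $U$ with zero circle average is $O(e^{-t/2})$. The corresponding part of $g$ is $O(e^{-\kappa t})$. A second application of the Schauder estimates shows that this part of $U$ is $O(e^{-\kappa t})$ in $C^{4,\alpha}$.

Let $U^0$ be the circle average. Choose $f\in\fz$ and a $T'$-invariant $u_1\in C^{4,\alpha}(\PP)$ with $L_\infty(tf+u_1)=g_\infty$. Then
$$L_\infty(U^0-tf-u_1)=O(e^{-\kappa t})+O(te^{-t/2})=O(e^{-\kappa t}).$$
For a translation-invariant elliptic operator on a cylinder, changing between two non-indicial weights changes a solution only by the homogeneous solutions whose indicial roots lie in between, and the H\"older norms are controlled \cite{LM,MP}. Hence $U^0-tf-u_1$ is an element of $\fz$ plus a term $O(e^{-\kappa t})$, with the stated bound.
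\end{proof}

\begin{lem}\label{lem:liou}
Suppose that $L_\eta U=0$ on $\C^n\setminus0$, that $|dU|=O(t)$ near $0$, and that $|dU|=O(|y|^{-1/2})$ at infinity. Then $U$ is constant.
\end{lem}

\begin{proof}
By \eqref{eq:F}, the Euclidean bilaplacian of $U$ is $O(|y|^{-3/2-2n})$ at infinity. Expansion in spherical harmonics gives $U=c+c'\Gamma+O(|y|^{3-2n})$, with derivatives. Here $\Gamma=|y|^{4-2n}$, or $\Gamma=\log|y|$ if $n=2$. Integrate $L_\eta U=0$. The cusp gives no boundary term by (C1), and the flux at infinity is a nonzero multiple of $c'$. So $c'=0$.

We may now integrate $(U-c)L_\eta U$ by parts, and obtain $\cD U=0$. The holomorphic field $\nabla^{1,0}U$ extends to $\C^n$ by Hartogs' theorem and decays at infinity. So it vanishes.
\end{proof}

Fix cut-off functions $\beta_q\ge0$ on $X$, depending smoothly on $q$, that vanish within a small fixed distance of the points $q_i$ and equal $1$ beyond twice that distance. The form $\int\beta_qhh'\omega^n$ is uniformly positive on $\fh$. Let $L_0$ be the operator $L$ of $\omega_q^0$. For $f=(f_i)\in\bigoplus_i\fz_i$ let $tf$ be the function equal to $tf_i$ near $q_i$ and to zero elsewhere. Consider triples $(\phi,f,\lambda)$ with $\lambda\in\fh$ and
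\begin{equation}\label{eq:constraint}
\int_X\beta_q\,\phi\,h\,\omega^n=0\qquad\text{for all }h\in\fh,
\end{equation}
with the norm $\|\phi\|_4+\ep^{-1/2}|f|+|\lambda|$.

\begin{thm}\label{thm:linear}
For small $\ep$, the operator $\mathcal L(\phi,f,\lambda)=L_0(\phi+tf)+\beta_q\lambda$ is an isomorphism onto the space with norm $\|\cdot\|_0$. Its inverse is bounded independently of $\ep$ and $q$.
\end{thm}

\begin{proof}
\emph{The estimate.} We use the usual blow-up argument, as in \cite[Chapter 8]{Sze14}. Put $U=\phi+tf$ and $\|U\|_*=\sup\varrho^{1/2}e^{-t/2}|dU|$. Apply the Schauder estimates and Lemma~\ref{lem:asym} to $U$ minus suitable constants. Use \eqref{eq:constraint} with $h=1$ to control $\sup|\phi|$. This gives
\begin{equation}\label{eq:apriori}
\|(\phi,f,\lambda)\|\le C\big(\|\mathcal L(\phi,f,\lambda)\|_0+|\lambda|+\|U\|_*\big).
\end{equation}
Suppose that along a sequence $\ep\to0$ there are triples of norm one whose images tend to zero. After passing to a subsequence, the configurations converge. Away from them $(U,\lambda)$ converges to a solution of $L_\omega U+\beta\lambda=0$ with $|dU|\le C\,\mathrm{dist}(\cdot,q)^{-1/2}$. Since $\frac12-4+2n>0$, a cut-off argument shows that the equation holds on all of $X$. Pairing with $\lambda$ gives $\lambda=0$. Then $U\in\fh$, and \eqref{eq:constraint} gives $U=0$.

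By \eqref{eq:apriori} there are therefore points $x$ with $\varrho^{1/2}e^{-t/2}|dU|\ge c>0$, and they approach the configuration. The norm bound gives $\varrho^{1/2}|dU|\le C(1+t)$, so $t(x)$ stays bounded. Rescale distances by $\varrho(x)$, and replace $U$ by $\varrho(x)^{-1/2}(U-U(x))$.

If $\varrho(x)/\ep$ is bounded, the limit is a nonconstant solution that contradicts Lemma~\ref{lem:liou}. Otherwise the limit is a nonconstant biharmonic function on $\C^n\setminus0$ with $|dU|\le C|z|^{-1/2}$. This is impossible, because the separated solutions of the biharmonic equation have integer orders.

\emph{Surjectivity.} Fix $\ep$, and realize $L_0$ as the self-adjoint operator on $L^2$ given by the form $\int|\cD u|^2$. We claim that $\int|\cD u|^2\ge c\int u^2$ when $u$ is supported in $\{t\ge N\}$ with $N$ large.

For circle-invariant $u$, we have $Q\le-1/(4c_n)$ on $L^2(e^{-t}dt)$. So \eqref{eq:factor} gives $L_\infty\ge1/(16c_n^2)$, and the error $L_\eta-L_\infty$ is absorbed by G\aa rding's inequality. For $u$ of zero circle average, we have $\|u\|\le Ce^{-N}\|du\|$, and hence $\|du\|\le Ce^{-N}\|\Delta u\|$. The claim then follows from $\int|\cD u|^2\ge\|\Delta u\|^2-C\|du\|^2$.

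By the claim and Rellich's lemma, $0$ is not in the essential spectrum of $L_0$. So the map
$$(U,\lambda)\mapsto\Big(L_0U+\beta_q\lambda,\ h\mapsto\int\beta_qUh\,\omega^n\Big)$$
from $\mathrm{Dom}(L_0)\oplus\fh$ to $L^2\oplus\fh^*$ is Fredholm of index zero. If $U\in L^2$ and $\|L_0U\|_0<\infty$, then (C1) and interior estimates give $U=O(e^{t/2})$. So $U=\phi+tf$ as in Lemma~\ref{lem:asym}. The estimate above shows that the map is injective. It is therefore surjective, and its solutions lie in our spaces.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

In this section $S\in\ft$, and $o(1)$ refers to $\ep\to0$.

\begin{prop}\label{prop:modified}
For small $\ep$ there are $\phi_q$ and $\lambda_q\in\fh$, depending smoothly on $q$ near $\cC$, such that $\phi_q$ satisfies \eqref{eq:constraint}, $\|\phi_q\|_4=o(\ep^{3/2})$, the form $\omega_q'=\omega_q+\ddb\phi_q$ is a cusp metric, and
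\begin{equation}\label{eq:modified}
\big(S(\omega_q')-\ell^{u_q+\phi_q}\big)\,\omega_q'^{\,n}=\beta_q\lambda_q\,\omega^n .
\end{equation}
If $\cX_\ep|_E=0$, then $\omega'_q$ is of Poincar\'e type.
\end{prop}

\begin{proof}
Consider
$$\mathcal F(\phi,f,\lambda)=S(\omega_q+\ddb\phi)-\ell^{u_q+\phi}-L_0(tf)-\beta_q\lambda\,\frac{\omega^n}{(\omega_q+\ddb\phi)^n}.$$
By Lemma~\ref{lem:limit} this is a smooth map between our spaces, on a ball of radius $c\,\ep^{3/2}$.

The function $S(\omega_q)-\ell^{u_q}$ is $O(1)$ for $|z|\le\sqrt\ep$, because $V_i=O(\ep^2)$. It is $O(|\log\ep|)$ on the gluing annuli, and $O(\ep^2)$ elsewhere by \eqref{eq:lead}. Hence
$$\|\mathcal F(0)\|_0\le C\ep^{7/4}|\log\ep| .$$
The linearization in $\phi$ is $-L_{\omega_q}+\xi_{S(\omega_q)}-\xi_\ell$. In operator norm, $L_{\omega_q}-L_0=O(\ep^2)$. The first-order terms are $O(\varrho^2|\log\ep|)$ for $|z|\le2\sqrt\ep$ and $O(\ep^2)$ elsewhere. So $d\mathcal F_0=-\mathcal L+o(1)$.

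At scale $\varrho$, a potential $\phi$ changes the metric by at most $C\varrho^{-3/2}\|\phi\|_4$. So $d\mathcal F$ has Lipschitz constant $C\ep^{-3/2}$. Theorem~\ref{thm:linear} and the contraction principle now give a unique small zero of $\mathcal F$, of norm $O(\ep^{7/4}|\log\ep|)=o(\ep^{3/2})$.

To compare nearby configurations, use $T$-equivariant diffeomorphisms of $X$ that match the Bochner coordinates near the points. Then $\mathcal F$ depends smoothly on $q$, and so does its zero.

Next we show that $f=0$. Multiply the equation by $b_i$ and pass to the limit in the $i$-th cusp. Let $u$ be the limit of $\phi/b_i$, minus a constant. By Lemma~\ref{lem:limit} and \eqref{eq:W},
$$S_{V_i}(u)-m_{W_i}^u=b_i^{-1}L_\infty(tf_i)=:f'\in\fz .$$
Lemma~\ref{lem:twist} gives $\int(f')^uf'\,v\,\omega_u^{n-1}=0$. Since $u=o(1)$ in $C^2$, this forces $f'=0$, and so $f_i=0$.

Elliptic regularity in the charts bounds all derivatives of $\phi$, so $\omega'_q$ is a cusp metric. If $\cX_\ep|_E=0$, each $V_i$ is scalar, and \eqref{eq:FV} shows that $\omega'_q$ is of Poincar\'e type.
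\end{proof}

For $g\in G$ with $q=gp$ near $\cC$, define the \emph{reduced energy}
\begin{equation}\label{eq:reduced}
m(g)=\Psi_\ep(g)+M_\omega(\tilde u_q)+M_{\omega_q}(\phi_q).
\end{equation}
It is $T^\C$-invariant. For fixed $\ep$, the last two terms are continuous functions of $q$, hence bounded on $\cC$. Write $dm(h)=\frac d{ds}m(g_sg)|_{s=0}$.

\begin{lem}\label{lem:dm}
We have
\begin{align}
dm(h)&=-\int_X\beta_q\,h\,\lambda_q\,\omega^n+o(1)|h||\lambda_q|&&(h\in\fh),\label{eq:dm1}\\
dm(h)&=A_n\ep^{2n-2}\big(\mu_0(q)(h)+o(1)|h|\big)&&(h\in\ft^\perp).\label{eq:dm2}
\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:var} and the cocycle property, $dm(h)$ is the derivative of $M$ along $g_s^*\omega'_{q_s}$. The variation of the potential is bounded by (C2). On the support of $\beta_q$ it equals $h+\xi_h\phi_q+\partial_s\phi_{q_s}$. So \eqref{eq:modified} gives
$$dm(h)=-\int_X\big(h+\xi_h\phi_q+\partial_s\phi_{q_s}\big)\beta_q\lambda_q\,\omega^n .$$
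Differentiating \eqref{eq:constraint} gives $\int(\partial_s\phi_{q_s})\beta_q\lambda_q\,\omega^n=-\int\phi_q(\partial_s\beta_{q_s})\lambda_q\,\omega^n$. Since $\phi_q=o(1)$ in $C^1$ on the relevant region, \eqref{eq:dm1} follows.

For \eqref{eq:dm2}, cut $\phi_q$ off to a constant inside each $B_i$, over the annulus $\frac12\le|y|\le1$, and add the result to $\tilde u_q$. We obtain a smooth metric $\hat\omega=\omega+\ddb\hat u$ on $X$. It equals $\omega'_q$ outside the balls, and $b_i^{-1}\hat\omega=\ddb\tilde F+o(1)$ in $C^2(B_i)$. For $h\in\ft^\perp$, the invariance of the Futaki invariant of $X$ gives
$$\int_Xh^{\hat u}\big(S(\hat\omega)-\ell^{\hat u}\big)\hat\omega^n=\int_Xh(S-\ell)\,\omega^n=0 .$$
By \eqref{eq:mass}, the ball $B_i$ contributes $A_nb_i^{n-1}(h(q_i)+o(1)|h|)$ to the left side. Using \eqref{eq:modified} outside the balls, we get
$$-\int_X\beta_qh\lambda_q\,\omega^n=A_n\ep^{2n-2}\big(\mu_0(q)(h)+o(1)|h|\big)+o(1)|h||\lambda_q| .$$
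For $h\in\ft$ we have $dm(h)=0$, so the left side is $o(1)|h||\lambda_q|$ by \eqref{eq:dm1}. Together these give $\lambda_q=O(\ep^{2n-2})$, and \eqref{eq:dm2} follows.
\end{proof}

\begin{thm}\label{thm:exist}
Let $p$ be separated and $\ep$ small. If $\mu_\ep$ has a zero on $Gp$, then $Y\setminus E$ has a $T$-invariant extremal cusp metric in $\alpha_\ep$, with extremal field $\cX_\ep$. It is of Poincar\'e type if $\cX_\ep|_E=0$.
\end{thm}

\begin{proof}
For small $\ep$ the hypothesis forces $S\in\ft$. If $k\ge2$, it also forces $p$ to be semistable, by \eqref{eq:lead}. The closed set $\mathcal U=\{g:gp\in\cC\}$ is nonempty, again by \eqref{eq:lead}. By (K1) and \eqref{eq:reduced}, $m$ attains its minimum over $\mathcal U$ at some $g$. Put $q=gp$.

If $k=1$, then $\mathcal U=G$. If $k\ge2$, we claim that $|\mu_0(q)|<\delta$. Otherwise, the downward gradient flow of $\Psi_0$ starting at $g$ stays in $\mathcal U$ by (K2), and it initially decreases $m$ by \eqref{eq:dm2}. This contradicts minimality.

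So in both cases $g$ is a critical point of $m$. Taking $h=\lambda_q$ in \eqref{eq:dm1} gives $\lambda_q=0$. By \eqref{eq:modified}, the metric $g^*\omega'_q$ is extremal.
\end{proof}

\section{Necessity of stability}\label{sec:nec}

\subsection{The K-energy of the pair}

Fix a $T$-invariant K\"ahler form $\theta\in\alpha_\ep$ on $Y$. Let $(\cE^1,d_1)$ be the space of $T$-invariant $\theta$-plurisubharmonic (psh) functions of finite energy. Write $\theta_\phi=\theta+\ddb\phi$ and $I(\phi,\psi)=\int(\phi-\psi)(\theta_\psi^n-\theta_\phi^n)$. In this section $h^\phi$ denotes the potential of $h\in\ft$ with respect to $\theta_\phi$. Let $\bE_h$ and $\bE^\gamma$ be the primitives of $h^\phi\theta_\phi^n$ and $n\gamma\wedge\theta_\phi^{n-1}$, where $\gamma$ is a smooth closed form. Put $\bE=\bE_1$. We recall the following facts from \cite{BBEGZ,BDL,Dar} and \cite[\S6]{AJL}.
\begin{enumerate}[(E1)]
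\item Two points of $\cE^1$ are joined by a psh geodesic. It depends continuously on its end points, is pointwise convex in the parameter, and lies above every subgeodesic with smaller end points.
\item The functionals $\bE_h$, $\bE^\gamma$ and $\phi\mapsto\int f\theta_\phi^n$ (for $f\in\cE^1$) are continuous, and bounded on bounded sets. The functional $\bE_h$ is affine along geodesics, and $h^\phi$ is uniformly bounded. Moreover
$$\Big|\bE_h(\phi+v)-\bE_h(\phi)-\int v\,h^\phi\theta_\phi^n\Big|\le\sup|h^0|\;I(\phi,\phi+v).$$
For $h=1$ the expression inside the absolute value is nonpositive.
\item We have $I\le Cd_1$, and $I$ satisfies a quasi-triangle inequality. Convergence in $d_1$ is equivalent to $L^1$ convergence together with convergence of $\bE$. For sup-normalized potentials it is equivalent to convergence in $I$.
\end{enumerate}

Let $\sigma$ be a defining section of $E$, and let $\Omega=dV/|\sigma|^2$ with $dV$ a smooth volume form. Put $t_Y=\log(A-\log|\sigma|^2)$ with $A$ large, so that $-t_Y\in\cE^1$. The measure $dP=e^{-2t_Y}\Omega$ is finite. For $\ell\in\ft$ define on $\cE^1$
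$$\cM(\phi)=\Ent(\theta_\phi^n\,|\,dP)-2\int t_Y\,\theta_\phi^n-\bE^{\Ric\Omega}(\phi)+\bE_\ell(\phi).$$
The first two terms add up to $\int\log(\theta_\phi^n/\Omega)\,\theta_\phi^n$. By the Poincar\'e--Lelong formula, the differential of $\cM$ on smooth metrics is \eqref{eq:dlog}. The potential of a $T$-invariant cusp metric is $O(t_Y)$, so it lies in $\cE^1$, and $\cM$ is finite on it.

Consider a $T$-equivariant test configuration for $(Y,\alpha_\ep)$ with smooth total space and reduced central fibre. An invariant relatively K\"ahler form on it gives a ray of smooth potentials $\psi_s$ with $\sup|\psi_s|=O(s)$.

\begin{definition}\label{def:K}
The relative Donaldson--Futaki invariant of the test configuration, for the pair $(Y,E)$, is the slope $\lim\cM(\psi_s)/s$ with $\ell=\ell_\ep$. The triple $(Y,E,\alpha_\ep)$ is \emph{relatively K-polystable} if this slope is always nonnegative, and vanishes only when the reduced norm is zero, that is, when $\inf_{\tau\in T^\C}I(\theta,\tau^*\theta_{\psi_s})=o(s)$.
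\end{definition}

The slope formulas of \cite{DR,SD,Lah} express this invariant as the usual intersection number.

The next lemma is a special case of a theorem of Xiao \cite{Xiao}. We include a short proof.

\begin{lem}\label{lem:convex}
The functional $\cM$ is lower semicontinuous, and convex along geodesics in $\cE^1$.
\end{lem}

\begin{proof}
Semicontinuity follows from (E2) and the weak semicontinuity of entropy. On bounded potentials, $\cM$ is the sum of three terms: the K-energy of $Y$, $2\pi$ times the Monge--Amp\`ere energy of $\phi|_E$, and a functional that is affine along geodesics. The first is convex by \cite{BB,BDL}, and the second is convex along psh paths.

By (E1) it remains to approximate any $\phi$ of finite entropy by bounded $\phi_j$ with $\cM(\phi_j)\to\cM(\phi)$. Write $\theta_\phi^n=f\,dV$. Solve $\theta_{\phi_j}^n=c_j\min(f,j)\,dV$, where $c_j\downarrow1$ and $\sup\phi_j=\sup\phi=0$. The $\phi_j$ are bounded by Ko\l odziej's theorem. The entropies converge by dominated convergence. Also
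$$I(\phi_j,\phi)\le\int|\phi|\,(f-\min(f,j))\,dV+(c_j-1)\int|\phi_j|\,\theta_{\phi_j}^n\le o(1)\big(1+I(\phi_j,\phi)\big),$$
where the last step uses the quasi-triangle inequality. So $\phi_j\to\phi$ in $d_1$, and the remaining terms of $\cM$ converge by (E2).
\end{proof}

\begin{lem}\label{lem:sub}
Let $\theta_\psi$ be a $T$-invariant cusp metric and $e=S(\theta_\psi)-\ell^\psi$. Let $v$ be bounded with $\psi+v\in\cE^1$, and put $I=I(\psi,\psi+v)$. Then
\begin{align}
\cM(\psi+v)-\cM(\psi)&=\Ent(\theta_{\psi+v}^n|\theta_\psi^n)-\int ve\,\theta_\psi^n+O(I),\label{eq:exp}\\
\cM(\psi+v)-\cM(\psi)&\ge-\int ve\,\theta_\psi^n-\sup|e|\;I.\label{eq:sub}
\end{align}
\end{lem}

\begin{proof}
Put $\Xi=\sum_{j=0}^{n-1}\theta_\psi^j\wedge\theta_{\psi+v}^{n-1-j}$ and $u=\log(\theta_\psi^n/\Omega)$. Then $u=O(t)$, and $\ddb u=\Ric\Omega-\Ric\theta_\psi$.

Apply the Chern--Levine--Nirenberg inequalities in the charts. By (C1), the mixed products of $\theta_\psi$, $\theta_{\psi+v}$ and one factor $i\partial v\wedge\bar\partial v$ have mass $O(e^{-N})$ on the slab at depth $N$. So we may integrate by parts, using cut-offs in $t$ and keeping the derivatives in the error terms off $u$. This gives
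$$\int u\,(\theta_{\psi+v}^n-\theta_\psi^n)=\int v\,(\Ric\Omega-\Ric\theta_\psi)\wedge\Xi .$$
The part containing $\Ric\Omega$ cancels the change in $\bE^{\Ric\Omega}$. Since $\Ric\theta_\psi$ is bounded, one more integration by parts gives $\int v\Ric\theta_\psi\wedge\Xi=\int vS(\theta_\psi)\theta_\psi^n+O(I)$. With (E2), this proves \eqref{eq:exp}.

Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
I\le\sup|v|\;\|\theta_{\psi+v}^n-\theta_\psi^n\|_{L^1}\le C\sup|v|\;\Ent(\theta_{\psi+v}^n|\theta_\psi^n)^{1/2}.
\end{equation}
Let $\psi+v_r$, $0\le r\le1$, be the geodesic from $\psi$ to $\psi+v$. By (E1), $|v_r|\le r\sup|v|$, and $v_r/r$ decreases to a bounded function $\dot v\le v$ as $r\downarrow0$. From \eqref{eq:exp} and \eqref{eq:pinsker},
$$\cM(\psi+v_r)-\cM(\psi)\ge-\int v_re\,\theta_\psi^n-Cr^2 .$$
By convexity, $\cM(\psi+v)-\cM(\psi)\ge-\int\dot ve\,\theta_\psi^n$. Finally, (E2) gives $\int\dot v\,\theta_\psi^n\ge\bE(\psi+v)-\bE(\psi)$, and hence $\int(v-\dot v)\theta_\psi^n\le I$. This proves \eqref{eq:sub}.
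\end{proof}

\subsection{Consequences of existence}

\begin{lem}\label{lem:kernel}
\begin{enumerate}[(a)]
\item If $\theta_\phi$ is a $T$-invariant cusp metric, every bounded $T$-invariant solution of $Lu=0$ has the form $h^\phi$ with $h\in\ft$.
\item An extremal metric of Poincar\'e type becomes $T$-invariant after pull-back by an element of $\Aut(X,p)$.
\end{enumerate}
\end{lem}

\begin{proof}
A cusp metric is complete and has finite volume, so its group of holomorphic isometries is compact. The Lie algebra of this group consists of complete holomorphic fields on $X\setminus p$. These extend to $X$ by Hartogs' theorem and vanish at the $p_i$. So the identity component is a compact subgroup of $\Aut(X,p)$.

In (a), elliptic regularity and (C1) give $\cD u=0$. Thus $J\nabla u$ is a Killing field commuting with $T$. By maximality of $T$, it lies in the Lie algebra of $T$.

For (b) we use Calabi's argument. Let $T_1$ be a maximal torus of holomorphic isometries containing the extremal field. A holomorphic field that commutes with $T_1$ and vanishes at $p$ has a $T_1$-invariant complex potential, bounded with all derivatives. The operator $\cD^*\cD$ is real on $T_1$-invariant functions. So the real and imaginary parts of this potential are Killing potentials, and they belong to $T_1$. Hence $T_1$ is maximal in $\Aut(X,p)$, and it is conjugate to $T$.
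\end{proof}

Suppose from now on that $\omega_1=\theta_{\phi_1}$ is a $T$-invariant extremal cusp metric, with $\phi_1\le0$. By Lemma~\ref{lem:kernel}, $S(\omega_1)=\ell^{\phi_1}$ for some $\ell\in\ft$. We define $\cM$ with this $\ell$. By \eqref{eq:sub},
\begin{equation}\label{eq:min}
\cM(\phi_1+v)\ge\cM(\phi_1)\qquad\text{for all bounded }v .
\end{equation}

\begin{lem}\label{lem:rigid}
If equality holds in \eqref{eq:min} and $\bE_h(\phi_1+v)=\bE_h(\phi_1)$ for all $h\in\ft$, then $v=0$.
\end{lem}

\begin{proof}
Let $v_r$ and $\dot v$ be as in the proof of Lemma~\ref{lem:sub}, with base point $\phi_1$. By convexity and \eqref{eq:min}, $\cM(\phi_1+v_r)=\cM(\phi_1)$. Then \eqref{eq:exp} and \eqref{eq:pinsker} give $I(\phi_1,\phi_1+v_r)=O(r^2)$.

Let $w$ be smooth with compact support in $Y\setminus E$, and let $s=\pm r^2$. At $\psi=\phi_1+sw$ we have $e=-sLw+O(s^2)$, and $I(\psi,\phi_1+v_r)=O(r^2)$ by (E3). Apply \eqref{eq:sub} from $\psi$ to $\phi_1+v_r$. Since $\cM(\psi)\ge\cM(\phi_1)$, we obtain
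$$0\ge s\int v_r\,Lw\;\omega_1^n-Cr^4 .$$
Using both signs of $s$, dividing by $r^3$ and letting $r\to0$, we find $\int\dot v\,Lw\;\omega_1^n=0$. So $L\dot v=0$, and $\dot v=h^{\phi_1}$ for some $h\in\ft$.

The functional $\bE_h$ is constant along the geodesic. So (E2) gives $\int\dot v\,h^{\phi_1}\omega_1^n=0$, that is, $\dot v=0$. Hence $v\ge0$. Since $\bE(\phi_1+v)=\bE(\phi_1)$ and $\bE$ is strictly monotone, $v=0$.
\end{proof}

\begin{prop}\label{prop:slope}
We have $\ell=\ell_\ep$. If $\psi_j\in\cE^1$ and $\sup|\psi_j|\le R_j\to\infty$, then $\liminf\cM(\psi_j)/R_j\ge0$. If moreover the $\psi_j$ are smooth K\"ahler potentials and $\cM(\psi_j)=o(R_j)$, then
$$\inf_{\tau\in T^\C}I(\theta,\tau^*\theta_{\psi_j})=o(R_j).$$
In particular, $(Y,E,\alpha_\ep)$ is relatively K-polystable.
\end{prop}

\begin{proof}
We may assume that $\cM(\psi_j)/R_j$ tends to a limit $\Lambda<\infty$. Let $\phi_1+v_j$ be the point with parameter $1/R_j$ on the geodesic from $\phi_1$ to $\psi_j$. By (E1),
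$$-1\le v_j\le1+|\phi_1|/R_j .$$
So a subsequence converges in $L^1$ and almost everywhere to some $v$ with $|v|\le1$. By convexity, $\limsup\cM(\phi_1+v_j)\le\cM(\phi_1)+\Lambda$. The points $\phi_1+v_j$ are $d_1$-bounded, so their entropies are bounded.

For every $B>0$, Young's inequality gives
$$B\int|v_j-v|\,\theta_{\phi_1+v_j}^n\le C+\int e^{B|v_j-v|}\,dP .$$
Since $\phi_1=O(t_Y)$ and $e^{t_Y/2}\in L^1(dP)$, the last integral tends to $\int dP$. As $B$ is arbitrary, $\int|v_j-v|\,\theta_{\phi_1+v_j}^n\to0$. Concavity and upper semicontinuity of $\bE$ then give $\bE(\phi_1+v_j)\to\bE(\phi_1+v)$. So the convergence holds in $d_1$. Hence $\cM(\phi_1+v)\le\cM(\phi_1)+\Lambda$, and \eqref{eq:min} gives $\Lambda\ge0$.

Apply this to the rays $\theta_{\psi_s}=g_s^*\theta_p$ generated by $\pm h\in\ft$. By Lemma~\ref{lem:var}, the expression \eqref{eq:mu} vanishes on $\ft$. So $\ell=\ell_\ep$, and $\cM$ is $T^\C$-invariant on smooth metrics.

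Finally suppose that $\cM(\psi_j)=o(R_j)$. The flow of $h'\in\ft$ changes $\bE_h$ at the constant rate $\int h^0h'^0\theta^n$, which is a positive definite pairing. So we can pull back by elements of $T^\C$ and add constants to arrange that $\bE_h(\psi_j)=\bE_h(\phi_1)$ for all $h\in\ft$. This changes $\sup|\psi_j|$ by $O(R_j)$, and we enlarge $R_j$ accordingly. Now every limit $v$ as above vanishes, by Lemma~\ref{lem:rigid}. So $d_1(\phi_1,\psi_j)=R_j\,d_1(\phi_1,\phi_1+v_j)=o(R_j)$, and (E3) concludes the proof.
\end{proof}

\subsection{Destabilizing families}

Take $\theta=\theta_p$. For $g\in G$ with $gp\in\cC$ put
$$\psi_g=\rho_g+u^\circ_{gp}\circ g-u^\circ_p,\qquad\text{so that}\qquad \theta_{\psi_g}=g^*\theta_{gp}.$$
Let $|g|=\osc\rho_g$. If $g$ is the time-one flow of $\xi_h$ followed by an element of $H$, then $|g|=\osc h$. So $|g|$ is a proper function on $G$, and $g$ is $e^{C|g|}$-bi-Lipschitz.

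\begin{lem}\label{lem:norm}
For small $\ep$ there are $c,C_\ep>0$ such that $\osc\psi_g\le C_\ep(1+|g|)$ and $I(0,\psi_g)\ge c|g|-C_\ep$.
\end{lem}

\begin{proof}
We have $u^\circ_q=\sum b_i\log\mathrm{dist}(\cdot,q_i)^2+O_\ep(1)$. Hence $|\psi_g-\rho_g|\le C\ep^2|g|+C_\ep$, which gives the first bound. With $\rho_{g^{-1}}=-\rho_g\circ g^{-1}$, it also gives
$$I(0,\psi_g)\ge\int\rho_g\,\theta_p^n+\int\rho_{g^{-1}}\,\theta_{gp}^n-C\ep^2|g|-C_\ep .$$
The densities $\theta_q^n/\omega^n$ are bounded by $C_\ep\sum\mathrm{dist}(\cdot,q_i)^{2-2n}$, so they are bounded in some $L^r$ with $r>1$. Therefore $\int\rho\,\theta_q^n\ge\alpha_\ep^n\sup\rho-C_\ep$ for every $\omega$-psh function $\rho$. Since $\sup\rho_g+\sup\rho_{g^{-1}}=|g|$, the second bound follows.
\end{proof}

When $p$ is not semistable, its points may collide along a destabilizing flow. The next lemma allows for this. It is an analogue for pairs of Stoppa's theorem \cite{Sto}.

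\begin{lem}\label{lem:unstable}
If $p$ is not semistable and $\ep$ is small, there are $\psi_s\in\cE^1$ with $\sup|\psi_s|=O(s)$ and $\limsup\cM(\psi_s)/s<0$, where $\ell=\ell_\ep$.
\end{lem}

\begin{proof}
If $S\notin\ft$, let $h$ be the projection of $S$ to $\ft^\perp$. If $S\in\ft$, then $|\mu_0|$ is bounded below on $Gp$, so $\Psi_0$ decreases linearly with distance along its gradient flow. By convexity there is then $h\in\ft^\perp$ with $\mu_0(g_sp)(h)\le-1$ for all $s\ge0$. Put $q=q_s=g_sp$.

Let $\gamma_i$ be the function $\log|z|^2$ at $q_i$, multiplied by a cut-off of fixed radius. Put
$$\Gamma=\sum b_i\gamma_i,\qquad \vartheta=\omega+\ddb\Gamma\ge\tfrac12\omega,\qquad \Omega_q=e^{-n\sum\gamma_i}\omega^n .$$
Then $g_s^*\vartheta=\theta_{\psi_s}$ is a smooth semipositive form on $Y$, and $\sup|\psi_s|=O(s)$. Each $g_s^*\Omega_q$ has the same pole along $E$ as $\Omega$. We have $\vartheta^n\le C\Omega_q$, however close the points are. So $\cM(\psi_s)\le C+\int_0^s\mathcal N$, where $\mathcal N$ is the derivative of $\cM(\psi_s)-\int\log(\vartheta^n/\Omega_q)\vartheta^n$. Explicitly,
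$$\mathcal N=\int_{X\setminus q}\Big(\Delta h-n\sum\dot\gamma_i\Big)\vartheta^n+(h+\dot\Gamma)\Big((\ell+\xi_\ell\Gamma)\,\vartheta^n-n\Ric(\Omega_q)\wedge\vartheta^{n-1}\Big).$$
Here a dot denotes the derivative of the pull-back by $g_s$. The functions $\dot\gamma_i$ and $\xi_\ell\gamma_i$ are uniformly bounded.

Regard $\ell$ as fixed, and expand $\mathcal N$ as a polynomial in $b_1,\dots,b_k$. The currents $C\omega+\ddb\gamma_i$ are positive, so their mixed products have bounded mass. Hence the terms of degree at least $n$ are $O(\ep^{2n})$. Let $\mathcal N'$ be the sum of the remaining terms.

To compute $\mathcal N'$, replace $\log|z|^2$ by $\log(|z|^2+r)$ with $r>0$. All the data are then smooth on $X$, and the cocycle property on $X$ gives
$$\int_0^s\mathcal N_r=s\int_X(\ell-S)h\,\omega^n+\mathcal R_r(q_s)-\mathcal R_r(p),\qquad \mathcal R_r=-n\int_X\sum\gamma_i\,\vartheta^n-\bE^{\Ric\omega}(\Gamma)+\bE_\ell(\Gamma).$$
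This is an identity between polynomials in the $b_i$. The coefficients of $\mathcal R_r$ of degree less than $n$ contain at most $n-1$ factors $\ddb\gamma_i$, each of size $O(\mathrm{dist}(\cdot,q_i)^{-2})$. So they are bounded, uniformly in $r$ and $q$.

As $r\to0$, dominated convergence applies to every term of $\mathcal N'_r$ except the terms $-n^2b_i^{n-1}\int h\,(\ddb\gamma_i)^n$. Each of these acquires a point mass, which contributes $-A_nb_i^{n-1}h(q_i)$. Altogether,
$$\cM(\psi_s)\le-s\int_XSh\,\omega^n+A_n\ep^{2n-2}\int_0^s\mu_0(q_{s'})(h)\,ds'+C\ep^{2n}s+C .$$
In both cases the slope is negative for small $\ep$.
\end{proof}

\section{Applications and discussion}\label{sec:app}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Theorem~\ref{thm:exist} shows that (ii) implies (i). Conversely, assume (i). If $k\ge2$, Proposition~\ref{prop:slope} and Lemma~\ref{lem:unstable} show that $p$ is semistable, and we move $p$ in its orbit so that $|\mu_0(p)|<\delta/2$.

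Suppose that (ii) fails. By (K2), the gradient flow of $\Psi_\ep$ from the identity is unbounded in $G/T^\C$. The corresponding configurations stay in $\cC$; for $k\ge2$ this follows from (K2) and \eqref{eq:lead}. Along the flow, Lemma~\ref{lem:var} gives
$$\cM(\psi_g)=\Psi_\ep(g)+M_\omega(\tilde u_{gp})+\mathrm{const}\le C_\ep .$$
Choose a divergent sequence $g_j$ on the flow, and replace each $g_j$ by an element of least norm in its $T^\C$-coset. By Lemma~\ref{lem:norm}, the potentials $\psi_{g_j}$, suitably normalized, contradict Proposition~\ref{prop:slope} with $R_j=C_\ep(1+|g_j|)$. So (ii) holds.

Now suppose that an extremal metric of Poincar\'e type exists. By Lemma~\ref{lem:kernel}(b) we may assume that it is $T$-invariant. Then (ii) holds, and its extremal field is $\cX_\ep$ by Proposition~\ref{prop:slope}. Auvray \cite{Auv17} proved that such a metric is asymptotic, with all derivatives, to the product of a hyperbolic cusp with an extremal metric on each $E_i$. Extremal metrics on $\C\PP^{n-1}$ have constant scalar curvature. So the gradient of the scalar curvature tends to zero along the cusp, and $\cX_\ep|_E=0$. The converse is part of Theorem~\ref{thm:exist}. The metric is cscK exactly when $\cX_\ep=0$.
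\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=1$ we have $\cC=Z$, so the threshold for $\ep$ depends only on $T$ and $Z$. Up to conjugacy, $T$ is the identity component of an isotropy group of a fixed maximal torus of $K$. There are finitely many of these, so $\ep_0$ can be chosen independently of $p$.

By Theorem~\ref{thm:several} and Proposition~\ref{prop:slope}, it remains to show that K-polystability implies (ii). Suppose that (ii) fails. By (K1) and convexity, there is $h\in\fh\setminus\ft$ with
$$w(h):=\lim_{s\to\infty}\mu_\ep(g_sp)(h)\le0 .$$
Let $T_1\subset H$ be a torus containing $T$ and the Killing field of $h$. By Atiyah's theorem \cite{Ati}, the moment image of the closure of $T_1^\C p$ is a polytope with rational facet normals. Its support function is $w$. The polytope has dimension $\dim T_1/T$, by maximality of $T$, and $0$ is not an interior point. So we may take $h$ to generate a $\C^*$-action.

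Blow up $X\times\C$ along the closure of the graph of the orbit of $p$. This gives a test configuration with smooth central fibre, and the forms $\theta_q$ give the ray $\psi_{g_s}$. Its slope is $w(h)\le0$ by Lemma~\ref{lem:var}. Its reduced norm is positive by Lemma~\ref{lem:norm}. So the triple is not relatively K-polystable.
\end{proof}

This test configuration is not a product, since its central fibre has a larger torus of automorphisms than $Y$. So the existence half of Theorem~\ref{thm:main} also holds if K-polystability is defined by asking that only product configurations have zero invariant.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
If $p$ is polystable, $\Psi_0$ has a nondegenerate minimum modulo $H$ and $T^\C$. By convexity, $|\mu_0|$ is bounded below outside a compact subset of $G/T^\C$. So all zeros of $\mu_0$ in $\overline{Gp}$ lie in $Gp$, and $p$ is separated. By \eqref{eq:lead} the minimum persists for $\Psi_\ep$, so (ii) holds. The second assertion follows from Lemma~\ref{lem:unstable} and Proposition~\ref{prop:slope}.
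\end{proof}

\subsection{Examples}

\paragraph{Projective space}
Remove $k\ge n+1$ points in general linear position from $\C\PP^n$, with equal weights. For $k\ge n+2$ the configuration is stable and has finite stabilizer, so $T$ is trivial. For $k=n+1$ we have $\fh=\ft$, and $\cX_\ep=0$ by the permutation symmetry. So in every case the complement carries cscK metrics of Poincar\'e type. The balancing and genericity conditions for cscK metrics in \cite{Feng} require $k\ge(n+1)^2$.

\paragraph{Toric manifolds}
If $X$ is toric and the $p_i$ are fixed points, then $\fh=\ft$, and (ii) is automatic. So the complement of any set of fixed points has complete extremal metrics, for all weights and all small $\ep$.

For instance, let $X=\C\PP^1\times\C\PP^1$ have moment rectangle $[0,A]\times[0,B]$, and let $p$ lie over the origin. Then \eqref{eq:mu} gives
$$\ell_\ep=\mathrm{const}+\frac{12\ep^2}{AB}\Big(\frac{x_1}A+\frac{x_2}B\Big)+O(\ep^4).$$
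If $A=B$, then $\cX_\ep|_E=0$ by symmetry, and the metric is of Poincar\'e type. If $A\ne B$, there is no extremal metric of Poincar\'e type in $\alpha_\ep$ for small $\ep$, but there is a complete extremal metric with a twisted cusp.

\subsection{What remains open}

Our results do not decide existence when $k\ge2$, the configuration is strictly semistable, and its points collide in the polystable limit. Existence still implies K-polystability there, by Proposition~\ref{prop:slope}. Heuristically, a zero of $\mu_\ep$ then has points at mutual distance $O(\ep)$. A construction would therefore seem to need scalar-flat metrics on $\C^n$ with several cusps at finite distance from each other. For $k\ge2$ we have also proved the criterion only in terms of $\mu_\ep$, and not in terms of test configurations.

\end{document}
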